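# The incompressible limit of gravity water waves with vorticity for data of bounded acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove estimates uniform in the Mach number $\varepsilon$, and the incompressible limit, for compressible gravity water waves with vorticity in infinite depth. Among the time derivatives of the velocity, only $D_tv$ is assumed bounded. Previous results need at least $D_t^2v=O(1)$, a condition that has been described as optimal. Here $D_t^2v$ may have size $1/\varepsilon$, the pressure may contain sound waves of size one, and the Taylor coefficient may change by order one in time $O(\varepsilon)$.

## 1. Introduction

### 1.1 The problem and previous results

Let $n\in\{2,3\}$. The liquid occupies $\mathcal D_t=\{x_n<\eta(t,x')\}\subset\mathbb R^n$, with boundary $\Sigma_t$ and outer normal $N$. With $D_t=\partial_t+v\cdot\nabla$, the velocity $v$ and the enthalpy $h$ satisfy
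$$
D_tv=-\nabla h-e_n,\qquad \frac{\varepsilon^2}{\sigma(\varepsilon^2h)^2}D_th+\operatorname{div}v=0,\qquad h|_{\Sigma_t}=0, \tag{1.1}
$$
and $\Sigma_t$ moves with the fluid. The sound speed is $\sigma(\varepsilon^2h)/\varepsilon$.

We assume that $\sigma\in C^\infty(\mathbb R)$, $\sigma(0)=1$, $\inf\sigma>0$, and $\sigma^{(k)}$ is bounded for each $k\ge1$. This covers the pressure laws $(\rho^\gamma-1)/(\gamma\varepsilon^2)$, $\gamma\ge1$, for which $\sigma(s)=\sqrt{1+(\gamma-1)s}$ (modified for $s<-1/(2\gamma)$). The Taylor coefficient is
$$a=-N\cdot\nabla h=N\cdot(D_tv+e_n)\quad\text{on }\Sigma_t .$$

The known results are as follows.

* Luo [Lu], extending Lindblad–Luo [LL], proved uniform a priori estimates and the incompressible limit in infinite depth. Time derivatives of $v$ up to the top order must be bounded uniformly in $\varepsilon$.
* J. Zhang [Z1], in a periodic slab, reduced this to $D_t^2v=O(1)$. Luo–Zhang [LZ2] reached the same condition for water waves of finite depth. They call it "an optimal requirement of well-prepared data for free-surface inviscid fluids without surface tension", because the sign of $a$ is propagated by bounding $D_ta\sim D_t^2v$.
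* In fixed domains, $D_tv=O(1)$ is the classical notion of well-prepared data [KM, S]. For free boundaries, results with weaker preparation use another stabilizing mechanism: viscosity [MRS], or a magnetic field or surface tension [Z2].
* For fixed $\varepsilon$, local well-posedness is proved in various settings in [Li, LZ1, TZ].

We remove the condition $D_t^2v=O(1)$ in the setting of [Lu].

### 1.2 Hypotheses

For data $(\eta^0,v^0,h^0)$ put $q^0=-\varepsilon^{-1}\sigma(\varepsilon^2h^0)\operatorname{div}v^0$ and
$$
\mathcal N_k=\|\langle x'\rangle\eta^0\|_{H^k}+\|v^0\|_{L^2}+\|\langle x\rangle(\nabla v^0,\ \nabla h^0+e_n,\ q^0)\|_{H^{k-1}(\mathcal D_0)} .
$$
A bound on $\mathcal N_k$ says that the data are localized, $\operatorname{div}v^0=O(\varepsilon)$ and $D_tv|_{t=0}=O(1)$.

At each time define the *slow pressure* $p$ by
$$
-\Delta p=\operatorname{tr}(\nabla v)^2-(\operatorname{div}v)^2,\qquad p|_{\Sigma_t}=0,\qquad\nabla p+e_n\in L^2,
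$$
and put $a_p=-N\cdot\nabla p$ and $p^0=p|_{t=0}$. Let $\Theta(\tau,x)$ solve the linear wave equation on the fixed initial domain:
$$
\partial_\tau^2\Theta=\Delta\Theta\ \text{ in }\mathcal D_0,\qquad\Theta|_{\Sigma_0}=0,\qquad(\Theta,\partial_\tau\Theta)|_{\tau=0}=(h^0-p^0,\,q^0).
$$
Put $\hat a(\tau)=-N\cdot\nabla(p^0+\Theta(\tau))$ on $\Sigma_0$. Our sign condition involves only the data:
$$
a_p(0)\ge c_0>0,\qquad \hat a(\tau)\ge c_0\quad\text{for all }\tau\ge0. \tag{T}
$$
If $\nabla(h^0-p^0)$ and $q^0$ are small in $H^2$, then (T) follows from the usual Taylor condition, by (4.4) below. Section 8 shows that the condition on $\hat a$ cannot be dropped.

We use Lagrangian coordinates $y\in\Omega=\{y_n<0\}$, with $\Gamma=\partial\Omega$. The flow map is $x=y+\xi(t,y)$, where
$$\partial_t\xi=v,\qquad \xi(0,y)=e^{y_n/\ell}\eta^0(y')e_n .$$
Here $\ell\ge1+2\|\eta^0\|_\infty$ is fixed in terms of the constant $M$ below. In these coordinates $D_t=\partial_t$. We write $\partial$ for $y$-derivatives, $\bar\partial$ for $y'$-derivatives and $\nabla$ for Eulerian derivatives. With $\sigma,\sigma'$ evaluated at $\varepsilon^2h$, set
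$$
b=1/\sigma,\quad Z=\varepsilon bD_t,\quad h_j=Z^jh,\quad g=\nabla h+e_n,\quad\tau=t/\varepsilon,\quad\omega=\langle y\rangle,\quad\mu=\langle\varepsilon y\rangle .
$$
Let $\|\cdot\|$ be the $L^2(\Omega)$ norm, $\|f\|_{l,\vartheta}^2=\sum_{|\alpha|\le l}\|\vartheta\partial^\alpha f\|^2$, and $\|f\|_l=\|f\|_{l,1}$. Let $|\cdot|_l$ and $|\cdot|_\infty$ be the norms of $H^l(\Gamma)$ and $L^\infty(\Gamma)$. Define
$$
\mathcal E_k=1+\|(\xi,v)\|+\|(\partial\xi,\partial v)\|_{k-1,\omega}+\|g\|_{k-1,\mu}+\sum_{j=1}^k\|h_j\|_{k-j,\mu}+\sum_{1\le|\alpha|\le k}|\omega N\cdot\bar\partial^\alpha\xi|_0 .
$$
This controls $\|v\|_k+\|D_tv\|_{k-1}+\varepsilon^{-1}\|\operatorname{div}v\|_{k-1}$.

A smooth solution on $[0,T_1]$ is *regular* if $(\partial x)^{-1}$ is bounded and $\xi,v,\omega\partial\xi,\omega\partial v,\omega g,\omega h_j$ ($j\ge1$) lie in $C^1([0,T_1];H^s)$ for all $s$. This is used only qualitatively, to justify integrations by parts.

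### 1.3 Results

**Theorem 1 (uniform estimates).** Let $m\ge6$ be an integer, $M\ge1$ and $c_0>0$. There are $T,\varepsilon_0,C>0$, depending only on $n,m,\sigma,M,c_0$, with the following property. Let $\varepsilon\le\varepsilon_0$, and consider a regular solution on $[0,T_1]$, $T_1\le T$, whose data satisfy (T) and
$$\mathcal N_m\le M,\qquad\mathcal N_{m+1}\le M\varepsilon^{-1/13}. \tag{1.2}$$
Then on $[0,T_1]$ we have $\mathcal E_m\le C$ and $a,a_p\ge c_0/2$. Moreover,
$$
|\partial_ta|_\infty\le\frac C{\varepsilon+t},\qquad|a-a_p|_\infty\le C(1+\tau)^{-1/12},\qquad|a(t)-\hat a(\tau)|_\infty\le C\varepsilon^{1/4}(1+\tau)^{1/2}. \tag{1.3}
$$

**Theorem 2 (incompressible limit).** Consider solutions as in Theorem 1 on $[0,T]$, with $\varepsilon\to0$, such that $(\xi^\varepsilon,v^\varepsilon)|_{t=0}$ converges in $L^2_{loc}(\bar\Omega)$. Then $(\xi^\varepsilon,v^\varepsilon)$ converges in $C([0,T];H^{m-1}_{loc}(\bar\Omega))$ to a solution of
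$$D_tv=-\nabla p-e_n,\qquad\operatorname{div}v=0,\qquad p|_{\Sigma_t}=0,\qquad -N\cdot\nabla p\ge c_0/2 .$$
For every $t>0$, $\nabla h^\varepsilon(t)\to\nabla p(t)$ in $H^{m-2}_{loc}(\bar\Omega)$. The initial enthalpies need not converge.

**Theorem 3 (uniform lifespan).** Let $\varepsilon\le\varepsilon_0$. Let the data be smooth and satisfy (T), (1.2) and the compatibility conditions $h_j|_{t=0}=0$ on $\Sigma_0$ for all $j\ge0$. Suppose that outside a bounded set they equal the rest state $(\eta,v,h)=(0,0,-x_n)$. Then a regular solution exists on $[0,T]$.

Section 8 gives admissible data of arbitrary amplitude with $D_t^2v\sim1/\varepsilon$.

We use more derivatives than [Lu, Z1, LZ2], and the proof needs infinite depth and localization. Our weight $\langle x\rangle$ is weaker than the weight $\langle x\rangle^2$ of [Lu]. We make no claim for finite depth or for $\operatorname{div}v^0=O(1)$.

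### 1.4 Method

The energy method produces the factor $\exp(C\int|\partial_ta|_\infty dt)$, which a priori is $e^{C/\varepsilon}$. We show that sound leaves the moving surface fast enough that $\int|\partial_ta|_\infty dt\lesssim\log^{3/4}(1/\varepsilon)$. So $\mathcal E_{m+1}$ grows by less than any power of $1/\varepsilon$. In the energy of order $m$ we replace $a$ by the slowly varying $a_p$. This costs one derivative but gains a power of $\varepsilon$, and the estimate closes.

The decay estimate adapts Morawetz's conformal identity [Mo], written as a sum of squares of the vector fields of [K]. The surface energy follows Christodoulou–Lindblad [CL], with Alinhac's good unknowns [A] as in [LZ1]. The use of scaled time derivatives follows [S].

## 2. Preliminaries

In Sections 2–5 we assume (1.2) and the bootstrap bound
$$\mathcal E_m\le\Lambda\quad\text{on }[0,T_1],\qquad T_1\le T\le1. \tag{2.1}$$
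Constants $C_0$ depend only on $n,m,\sigma,M,c_0$. Constants $C$ may also depend on $\Lambda$. We take $T$ and $\varepsilon$ small depending on $\Lambda$, so that the finitely many quantities $CT$ and $C\varepsilon$ that occur are small. We often use
$$\varepsilon\omega\le\mu\le\omega,\qquad\varepsilon(1+\tau)\le2 .$$

### 2.1 Geometry and elliptic estimates

Integrating $\partial_t\xi=v$ gives
$$\|\xi\|+\|\partial\xi\|_{m-1,\omega}+\|(\partial x)^{-1}\|_{L^\infty}\le C_0,\qquad N_n\ge1/C_0. \tag{2.2}$$
Eulerian and Lagrangian volume and surface measures are therefore comparable, and their ratios have time derivatives bounded by $C$.

The horizontal part of $N$ is $O(|\partial\xi|)=O(\omega^{-1})$, so $|x\cdot N|\le C_0$ on $\Sigma_t$. Hence for a large constant $R$,
$$X:=x-Re_n\quad\text{satisfies}\quad X\cdot N\le-1\text{ on }\Sigma_t,\qquad|X|\le C\omega. \tag{2.3}$$
Since $\nabla h$ is bounded and $h|_\Gamma=0$,
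$$|\sigma-1|\le C\varepsilon^2\omega,\qquad|\nabla\sigma|\le C\varepsilon^2,\qquad\sigma|_\Gamma=1. \tag{2.4}$$

Let $\vartheta$ be one of $1,\omega,\omega^{-1},\mu,\langle y_n\rangle^{-2}$. Then $|\partial^\alpha\vartheta|\le C_\alpha\vartheta$, so the Sobolev, trace and product inequalities hold with weight $\vartheta$. In particular, if $G$ is a smooth function of $\partial\xi$ and $1\le|\alpha|=l\le m$, then
$$
\|\vartheta[\partial^\alpha,G]f\|\le C_0\kappa_l\|f\|_{l-1,\vartheta},\qquad\kappa_l=1\ \ (l<m),\quad\kappa_m=1+\|\partial\xi\|_m. \tag{2.5}
$$
It follows that $\|f\|_{l,\vartheta}$ is equivalent to $\sum_{i\le l}\|\vartheta\nabla^if\|$ for $l\le m$.

**Lemma 4.** For $l\le m-1$, vector fields $Y$, and functions $u$ with $u|_\Gamma=0$,
$$\|\partial Y\|_{l,\vartheta}\le C_0\Big(\|(\operatorname{div}Y,\operatorname{curl}Y)\|_{l,\vartheta}+\sum_{1\le|\alpha|\le l+1}\|\vartheta\bar\partial^\alpha Y\|\Big), \tag{2.6}$$
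$$\|\nabla u\|_{l,\vartheta}\le C_0\big(\|\Delta u\|_{l-1,\vartheta}+\|\vartheta\nabla u\|\big)\qquad(l\ge1), \tag{2.7}$$
$$\|\vartheta\nabla u\|\le C_0\big(\|\vartheta u\|+\|\vartheta\Delta u\|\big). \tag{2.8}$$
For $l=m$, (2.6) and (2.7) hold after adding to the right side $C_0\kappa_m$ times the left side with $l=m-1$.

*Proof.* Let $\nu=\nabla y_n\ne0$. Up to tangential derivatives, $\operatorname{div}Y$ and $\operatorname{curl}Y$ are $\nu\cdot\partial_nY$ and $\nu\wedge\partial_nY$. So $\partial_nY$ is a linear combination of $\operatorname{div}Y$, $\operatorname{curl}Y$ and $\bar\partial Y$, with coefficients smooth in $\partial\xi$. Differentiate, use (2.5), and induct on $l$ and on the number of normal derivatives. This gives (2.6).

For (2.7), write $\partial_i(G^{ij}\partial_ju)=J\Delta u$, where $J=\det\partial x$ and $G$ is uniformly positive definite and smooth in $\partial\xi$. Apply $\bar\partial^\alpha$ with $|\alpha|=l$, test with $\vartheta^2\bar\partial^\alpha u$, and move one tangential derivative off the right side. By (2.5),
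$$\|\vartheta\partial\bar\partial^\alpha u\|\le C_0(\|\Delta u\|_{l-1,\vartheta}+\kappa_l\|\partial u\|_{l-1,\vartheta}).$$
The equation gives the remaining normal derivatives, and we induct on $l$. Testing with $\vartheta^2u$ gives (2.8). ∎

Put $F=\operatorname{tr}(\nabla v)^2$ and $S=v\cdot\nabla v-v\operatorname{div}v$. Then $\operatorname{div}S=F-(\operatorname{div}v)^2$.

**Lemma 5.** The slow pressure is well defined, and
$$\|\nabla p+e_n\|_{m-1}+\|(\partial_t\nabla p,\nabla\partial_tp)\|_{m-2}\le C .$$
In particular $|a_p|_\infty+|\partial_ta_p|_\infty\le C$.

*Proof.* Let $\dot H^1_0=\{u:\partial u\in L^2(\Omega),\ u|_\Gamma=0\}$. The function $\tilde p=p+y_n\in\dot H_0^1$ must solve $\operatorname{div}(\nabla\tilde p+S+e_n-\nabla y_n)=0$. In the $y$ variables this reads $\partial_i(G^{ij}\partial_j\tilde p+Y^i)=0$, and $\|Y\|_{m-1}+\|\partial_tY\|_{m-2}\le C$ because $\partial_tv=-g$. Apply Lax–Milgram and (2.7), justified by difference quotients, to this equation and to its time derivative. ∎

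### 2.2 The wave equations

From (1.1),
$$
Zv=-\varepsilon bg,\qquad\operatorname{div}v=-\varepsilon bh_1,\qquad Zb=-\varepsilon^2b^2\sigma'h_1,\qquad\nabla b=-\varepsilon^2b^2\sigma'\nabla h,
$$
$$[Z,\nabla_i]f=-\varepsilon b\,\nabla_iv\cdot\nabla f+\varepsilon^2b\sigma'(\nabla_ih)Zf. \tag{2.9}$$
All the $h_j$ vanish on $\Gamma$.

A *factor of order $r\ge0$* is a component of $\nabla^{r+1}v$, of $\nabla^rg$, or of $\nabla^ih_j$ with $j\ge1$ and $i+j=r+1$. Let $\mathcal P_r$ be the set of finite sums of nonempty products of factors whose orders add up to at most $r$. The allowed coefficients are $\varepsilon^\beta c(\varepsilon^2h)$, where $\beta\ge0$ and $c$ is a fixed function, bounded together with all its derivatives. We always write $\nabla h=g-e_n$.

**Lemma 6.**

(i) $\nabla$ and $Z$ map $\mathcal P_r$ to $\mathcal P_{r+1}$. For $i\ge1$ and $j\ge0$,
$$Z\nabla^iv\in\varepsilon\mathcal P_i,\qquad Z\nabla^ih_j-\nabla^ih_{j+1}\in\varepsilon\mathcal P_{i+j-1}.$$

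(ii) If $k\in\{m,m+1\}$, $G\in\mathcal P_r$ and $l+r\le k-1$, then $\|G\|_{l,\mu}\le C\mathcal E_k$.

(iii) We have $h_{j+2}=\Delta h_j+f_j$, where $f_0=F+\varepsilon^2b\sigma'h_1^2$ and, for $j\ge1$,
$$f_j\in\varepsilon bL_j+\varepsilon^2b\,\mathcal P_j\subset\varepsilon b\,\mathcal P_j .$$
Here
$$
L_1=-4\nabla v:\nabla^2h-\Delta v\cdot\nabla h-2\operatorname{tr}(\nabla v)^3,
$$
$$
L_j=-(2j+2)\nabla v:\nabla^2h_{j-1}-j\,\Delta v\cdot\nabla h_{j-1}\qquad(j\ge2).
$$

*Proof.* (i) The statement for $\nabla$ is the Leibniz rule. The two displayed inclusions follow from (2.9) by induction on $i$, and they give the statement for $Z$.

(ii) By (i) we may take $l=0$. In each product, put a factor of highest order in $L^2$ with the weight $\mu$. The other factors have order at most $m/2\le m-3$, so they are bounded by $C$.

(iii) Insert $\operatorname{div}v=-\varepsilon bh_1$ into $D_t\operatorname{div}v=-\Delta h-F$ to get $f_0$. Then $f_{j+1}=Zf_j+[Z,\Delta]h_j$, and (2.9) gives
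$$[Z,\Delta]h_j\in-\varepsilon b(2\nabla v:\nabla^2h_j+\Delta v\cdot\nabla h_j)+\varepsilon^2b\,\mathcal P_{j+1}.$$
The identity $D_tF=-2\nabla v:\nabla^2h-2\operatorname{tr}(\nabla v)^3$ now gives $L_1$. Induction using (i) gives $L_j$. ∎

The expression $f_j$ contains $h_i$ only for $i\le j+1$. At $t=0$, the proof of (ii) works with the weight $\omega$. So induction on $j$ in $h_{j+2}=\Delta h_j+f_j$ gives
$$\mathcal E_k(0)+\sum_{j=1}^k\|h_j(0)\|_{k-j,\omega}\le C_0(1+\mathcal N_k),\qquad k=m,\,m+1. \tag{2.10}$$

## 3. Decay of sound at the moving surface

This section uses no sign condition.

**Proposition 7.** Under (2.1), with $\vartheta=\langle y_n\rangle^{-2}$,
$$\sum_{j=1}^5\|\vartheta h_j\|+|\nabla h_1|_2\le\frac C{1+\tau},\qquad\int_0^{T_1/\varepsilon}\tau\,|\nabla h_1|_0^2\,d\tau\le C. \tag{3.1}$$

*Proof.* **Step 1: first-order systems.** The source $L_1$ does not decay in $\tau$, so we first remove it. Put
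$$B^i=-3(\nabla h\cdot\nabla)v^i-\nabla_iv\cdot\nabla h-2\big((v\cdot\nabla v)\cdot\nabla\big)v^i+Fv^i .$$
Direct differentiation gives
$$L_1-\operatorname{div}B=(3\nabla h+2v\cdot\nabla v)\cdot\nabla\operatorname{div}v-F\operatorname{div}v ,$$
so $\|\mu(L_1-\operatorname{div}B)\|\le C\varepsilon$. Every term of $B$ and $\nabla B$ contains a derivative of $v$, so $\|B\|_{1,\omega}\le C$.

Fix $1\le j\le5$, and replace $B$ by $0$ if $j\ge2$. Set
$$\phi=h_j,\qquad q=h_{j+1},\qquad w=\nabla\phi+\varepsilon bB,$$
and define $r,s$ by
$$Zq=\operatorname{div}w+\varepsilon b\,r,\qquad Zw=\nabla q+\varepsilon b\,s. \tag{3.2}$$
We claim that
$$|r|+|s|\le C\omega^{-1}\Big(\sum_{i=1}^5|\nabla h_i|+\sum_{i=1}^4|\nabla^2h_i|\Big)+\varepsilon\varrho,\qquad\|\mu\varrho\|\le C .$$
For $j\ge2$ this follows from Lemma 6, (2.9) and $|\nabla v|+|\nabla^2v|\le C\omega^{-1}$. For $j=1$ we also use the bound on $L_1-\operatorname{div}B$, and Lemma 6(i), which gives $|ZB|\le C|\nabla v||\nabla h_1|+\varepsilon\varrho$.

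Since $\varepsilon(\tau+\omega)\le2\mu$, we obtain
$$\|(\tau+\omega)(r,s)\|\le C(1+\tau\mathcal Y),\qquad\mathcal Y:=\sum_{i=1}^5\|\omega^{-1}\nabla h_i\|+\sum_{i=1}^4\|\omega^{-1}\nabla^2h_i\|. \tag{3.3}$$
Also $\nabla_iw_l-\nabla_lw_i=\varepsilon b\,c_{il}$, with $\|\omega c_{il}\|\le C$.

**Step 2: the conformal energy.** For $1\le i,l\le n$ define
$$U_0=\tau q+X\cdot w+(n-1)\phi,\qquad U_i=\tau w_i+X_iq,\qquad U_{il}=X_iw_l-X_lw_i,$$
$$\mathfrak e_j=U_0^2+\sum_iU_i^2+\tfrac12\sum_{i,l}U_{il}^2,\qquad K^2=1+\sum_{j=1}^5\int_{\mathcal D_t}\mathfrak e_j\,dx .$$
By (2.10), $K(0)\le C$. Expanding the squares,
$$
(\tau q+X\cdot w)^2+\sum U_i^2+\tfrac12\sum U_{il}^2=(\tau^2+|X|^2)(q^2+|w|^2)+4\tau qX\cdot w\ge(\tau-|X|)^2(q^2+|w|^2).
$$
Since $\|(\phi,q,w)\|\le C$ and $\tau\le|\tau-|X||+C\omega$, it follows that
$$\|(\tau-|X|)(q,w)\|+\tau\|\omega^{-1}(h_{j+1},\nabla h_j)\|\le CK. \tag{3.4}$$
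For $1\le i\le4$, (2.7) and Lemma 6 give
$$\|\omega^{-1}\nabla^2h_i\|\le C\big(\|\omega^{-1}h_{i+2}\|+\|\omega^{-1}\nabla h_i\|+\varepsilon\big).$$
Hence $\tau\mathcal Y\le CK$, and (3.3) becomes
$$\|(\tau+\omega)(r,s)\|\le CK. \tag{3.5}$$

**Step 3: its evolution.** We have $Z\tau=b$ and $ZX=\varepsilon bv$. Using (3.2) and summing over repeated indices,
$$
\begin{aligned}
ZU_0&=\nabla_iU_i+\varepsilon bE_0,\\
ZU_i&=\nabla_iU_0+\nabla_lU_{il}+\varepsilon bE_i,\\
ZU_{il}&=\nabla_lU_i-\nabla_iU_l+\varepsilon b(E_{il}+\tau c_{il}),
\end{aligned}
$$
where
$$
\begin{aligned}
E_0&=\varepsilon^{-1}(1-\sigma)q+\tau r+X\cdot s+v\cdot w,\\
E_i&=\varepsilon^{-1}(1-\sigma)w_i+\tau s_i+X_ir+v_iq-X_lc_{il}+(n-1)B_i,\\
E_{il}&=X_is_l-X_ls_i+v_iw_l-v_lw_i .
\end{aligned}
$$
Therefore, with $\Phi_l=U_0U_l+U_iU_{il}$,
$$\tfrac12D_t\mathfrak e_j=\varepsilon^{-1}\sigma\operatorname{div}\Phi+U_0E_0+U_iE_i+\tfrac12U_{il}(E_{il}+\tau c_{il}). \tag{3.6}$$

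By (2.4), $\varepsilon^{-1}|1-\sigma|\le C\mu$, and $\|\mu(q,w)\|\le C$. Together with (3.5), this bounds $E_0,E_i,E_{il}$ in $L^2$ by $CK$. For the last term of (3.6), $|U_{il}|\le2|X||w|$ gives
$$\tau|c_{il}U_{il}|\le C\omega|c_{il}|\big(|\tau-|X||\,|w|+|U_{il}|\big).$$
By (3.4), its integral is at most $CK$.

Now integrate the divergence term by parts. The interior contribution is $O(\varepsilon K^2)$, by (2.4) and $|\Phi|\le C\mathfrak e_j$. On $\Sigma_t$ we have $q=\phi=0$ and $w=(N\cdot\nabla\phi)N+\varepsilon B$. So by (2.3),
$$
\begin{aligned}
\Phi\cdot N&=\tau\big[2(X\cdot w)(w\cdot N)-(X\cdot N)|w|^2\big]\\
&\le\tau\big[(X\cdot N)|\nabla\phi|^2+C\varepsilon\omega|B|(|\nabla\phi|+\varepsilon|B|)\big]\\
&\le-\tfrac\tau2|\nabla\phi|^2+C\tau\varepsilon^2\omega^2|B|^2 .
\end{aligned}
$$
The trace inequality gives $|\omega B|_0\le C$, and $\tau\varepsilon\le1$. Summing over $j$,
$$\frac d{dt}K^2+\frac\tau\varepsilon\int_{\Sigma_t}|\nabla h_1|^2dS\le CK^2 .$$
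Gronwall's lemma gives $K\le C$ and the integral bound in (3.1).

**Step 4: decay near the whole surface.** From $U_n=\tau w_n+X_nq$ we get
$$(1+\tau)\|\langle y_n\rangle^{-1}\nabla_nh_j\|\le C,\qquad 1\le j\le5 .$$
On each vertical line put $z=\eta-x_n$, so that $1+z\simeq\langle y_n\rangle$. Hardy's inequality
$$\int_0^\infty\frac{\phi^2}{(1+z)^4}dz\le\frac49\int_0^\infty\frac{\phi_z^2}{(1+z)^2}dz,\qquad\phi(0)=0,$$
gives $\|\vartheta h_j\|\le C/(1+\tau)$.

Next, $\|f_3\|+\|f_1\|_2\le C\varepsilon\le C/(1+\tau)$. Apply (2.8) and (2.7) first to $\Delta h_3=h_5-f_3$, and then to $\Delta h_1=h_3-f_1$. This gives
$$\|h_3\|_{2,\vartheta}+\|\nabla h_1\|_{3,\vartheta}\le C/(1+\tau).$$
Taking the trace finishes the proof. ∎

## 4. The Taylor coefficient

**Proposition 8.** Under (2.1), and without assuming (T), the estimates (1.3) hold, and
$$\int_0^{T_1}|\partial_ta|_\infty\,dt\le C\log^{3/4}(1/\varepsilon). \tag{4.1}$$

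*Proof.* Since $\dim\Gamma\le2$,
$$|f|_\infty\le C|f|_0^{1/2}|f|_2^{1/2}. \tag{4.2}$$

**The time derivative.** By (2.9), $|\partial_ta|\le\varepsilon^{-1}|\nabla h_1|+C$ on $\Gamma$. With (3.1), this gives the first bound in (1.3). By (4.2), (3.1) and Hölder's inequality,
$$
\int_1^{T_1/\varepsilon}|\nabla h_1|_\infty d\tau\le C\int_1^{T_1/\varepsilon}\big(\tau|\nabla h_1|_0^2\big)^{1/4}\tau^{-3/4}d\tau\le C\Big(\int_1^{1/\varepsilon}\frac{d\tau}\tau\Big)^{3/4}.
$$
The range $\tau\le1$ contributes at most $C$. This proves (4.1).

**Comparison with $a_p$.** Let $u=h-p$. Then $u|_\Gamma=0$, $\|\nabla u\|_{m-1}\le C$, and
$$\Delta u=h_2-\varepsilon^2b(b+\sigma')h_1^2. \tag{4.3}$$
For $L\ge1$, multiply the Rellich identity
$$\operatorname{div}(2\nabla_nu\,\nabla u-|\nabla u|^2e_n)=2\nabla_nu\,\Delta u$$
by $e^{x_n/L}$ and integrate. The boundary integrand is $e^{x_n/L}N_n|\nabla u|^2$. Since $e^{x_n/L}\le CL^2\langle y_n\rangle^{-2}$, (2.2) and (3.1) give
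$$|\nabla u|_0^2\le C\big(L^{-1}+\|e^{x_n/L}\Delta u\|\big)\le C\Big(\frac1L+\frac{L^2}{1+\tau}\Big).$$
Take $L=(1+\tau)^{1/3}$ and use (4.2). We obtain $|a-a_p|_\infty\le|\nabla u|_\infty\le C(1+\tau)^{-1/12}$.

**Comparison with $\hat a$.** By (4.3), $\Delta\Theta(0)\in H^1_0$. Also $\partial_\tau\Theta(0)=h_1(0)\in H^2\cap H^1_0$. So the wave energies of $\Theta$, $\partial_\tau\Theta$ and $\partial_\tau^2\Theta$ are finite and conserved. With (2.7), this gives
$$\sup_{\tau\ge0}\|\nabla\Theta(\tau)\|_{H^2}\le C_0\|(\nabla(h^0-p^0),q^0)\|_{H^2}. \tag{4.4}$$
In particular $\hat a$ is bounded and continuous.

Let $\nabla^0,\operatorname{div}^0$ be the operators at $t=0$, written in the $y$ variables. We have $\partial_\tau=\sigma Z$. By (2.4), (2.9), (4.3) and Lemma 5,
$$\partial_\tau h_1=\operatorname{div}^0(\nabla u)+O_{L^2}(\varepsilon+t),\qquad\partial_\tau(\nabla u)=\nabla^0h_1+O_{L^2}(\varepsilon+t).$$
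The pair $(\partial_\tau\Theta,\nabla^0\Theta)$ solves the same system without errors and has the same data. In both pairs the first component vanishes on $\Gamma$. The $L^2$ energy estimate gives
$$\|\nabla u-\nabla^0\Theta\|\le C\varepsilon(1+\tau)^2 .$$
Now use $\|f\|_{L^\infty}\le C\|f\|^{1/4}\|f\|_2^{3/4}$. Since $N$ and $\nabla p$ differ from their initial values by $O(t)$, and $t\le\varepsilon^{1/4}(1+\tau)^{1/2}$, the last bound in (1.3) follows. ∎

**Corollary 9.** If (T) also holds and $T,\varepsilon$ are small, then $a,a_p\ge c_0/2$ on $[0,T_1]$.

*Proof.* Lemma 5 gives $a_p\ge c_0-CT$. For $\tau\le\varepsilon^{-1/4}$, (1.3) gives $a\ge\hat a-C\varepsilon^{1/8}$. For $\tau\ge\varepsilon^{-1/4}$, it gives $a\ge a_p-C\varepsilon^{1/48}$. ∎

## 5. Energy estimates and proof of Theorem 1

Let $k\in\{m,m+1\}$. We use different boundary weights at the two levels:
$$a^\sharp=a_p\ \text{ if }k=m,\qquad a^\sharp=a\ \text{ if }k=m+1 .$$

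### 5.1 Acoustic energies

Put $w^{(0)}=g+S$ and $w^{(j)}=\nabla h_j$ for $j\ge1$. For $0\le j\le k-1$ define
$$W_j=\int_{\mathcal D_t}\mu^2\big(h_{j+1}^2+|w^{(j)}|^2\big)dx .$$
The pair $(h_{j+1},w^{(j)})$ solves a system of the form (3.2) with $\|\mu(r,s)\|\le C\mathcal E_k$. For $j\ge1$ this follows from Lemma 6 and (2.9). For $j=0$ we use
$$h_2=\operatorname{div}(g+S)+\varepsilon^2b(b+\sigma')h_1^2,\qquad\|\mu\,\partial_tS\|\le C .$$
Thus
$$\tfrac12D_t\big(h_{j+1}^2+|w^{(j)}|^2\big)=\varepsilon^{-1}\sigma\operatorname{div}(h_{j+1}w^{(j)})+h_{j+1}r+w^{(j)}\cdot s .$$
Integration produces no boundary term, and $|\nabla(\sigma\mu^2)|\le C\varepsilon\mu^2$ by (2.4). Hence
$$W_j'\le C\mathcal E_k^2. \tag{5.1}$$

### 5.2 Tangential energies

For $1\le|\alpha|\le k$ put
$$V=\bar\partial^\alpha v-\bar\partial^\alpha\xi\cdot\nabla v,\qquad H=\bar\partial^\alpha h-\bar\partial^\alpha\xi\cdot\nabla h,\qquad\zeta=N\cdot\bar\partial^\alpha\xi .$$
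For $i<n$ we have $\partial_ih=g_i+\partial_i\xi\cdot\nabla h$. Therefore
$$\|\bar\partial h\|_{k-1,\mu}+\|\mu H\|+\|\omega V\|\le C\mathcal E_k. \tag{5.2}$$

Applying $\bar\partial^\alpha$ to $\partial_if=\partial_ix\cdot\nabla f$ gives
$$\bar\partial^\alpha\nabla_if=\nabla_i(\bar\partial^\alpha f-\bar\partial^\alpha\xi\cdot\nabla f)+\mathcal R_i(f),$$
$$\mathcal R_i(f)=\bar\partial^\alpha\xi\cdot\nabla\nabla_if-\sum_{0<\beta<\alpha}\binom\alpha\beta\nabla_i\bar\partial^\beta\xi\cdot\bar\partial^{\alpha-\beta}\nabla f .$$
Up to a bounded coefficient, each term is a derivative of $\partial\xi$ times a derivative of positive order of $\nabla f$. Both orders are at most $k-1$, and their sum is at most $k$. The smaller order is thus at most $m-3$, and that factor is bounded in weighted $L^\infty$. For $f=v$, both factors carry the weight $\omega$. So
$$\|\omega\mathcal R(h)\|+\|\omega^2\mathcal R(v)\|\le C\mathcal E_k .$$

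Differentiating (1.1) gives
$$\partial_tV+\nabla H=R_1,\qquad\varepsilon^2b^2\partial_tH+\operatorname{div}V=R_2,$$
where
$$
\begin{aligned}
R_1&=-\mathcal R(h)-\partial_t(\bar\partial^\alpha\xi\cdot\nabla v),\\
R_2&=-\mathcal R_i(v^i)-\varepsilon[\bar\partial^\alpha,b^2](\sigma h_1)-\varepsilon^2b^2\bar\partial^\alpha v\cdot\nabla h-\varepsilon b\,\bar\partial^\alpha\xi\cdot Zg .
\end{aligned}
$$
Every derivative of the function $\sigma^{-2}$ is $O(\sigma^{-2})$. So the commutator term is $\varepsilon^3$ times a sum of products of derivatives of $\bar\partial h$ and $h_1$, of total order at most $k-1$, with bounded coefficients. Its norm with weight $\mu$ is at most $C\varepsilon^3\mathcal E_k$. Using $\varepsilon\omega\le\mu$, we conclude that
$$\|\omega R_1\|+\|\omega^2\mu^{-1}R_2\|\le C\mathcal E_k. \tag{5.3}$$

On $\Gamma$ we have $\nabla h=-aN$ and $\partial_tN_i=-\nabla_iv\cdot N+\lambda N_i$, where $\lambda=N_i\nabla_iv\cdot N$. Hence
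$$H=a\zeta,\qquad V\cdot N=\partial_t\zeta-\lambda\zeta\qquad\text{on }\Gamma. \tag{5.4}$$

Define
$$Q_\alpha=\int_{\mathcal D_t}\omega^2(|V|^2+\varepsilon^2b^2H^2)\,dx+\int_{\Sigma_t}\omega^2a^\sharp\zeta^2\,dS .$$
We have $|\partial_t(b^2)|\le Cb^2$ and $|\nabla\omega^2|\le C\omega$. By (5.2) and (5.3), the derivative of the first integral is $-2\int_{\Sigma_t}\omega^2H\,V\cdot N\,dS+O(\mathcal E_k^2)$. By (5.4),
$$Q_\alpha'\le C(1+|\partial_ta^\sharp|_\infty)\mathcal E_k^2+2\int_{\Sigma_t}\omega^2(a^\sharp-a)\zeta\,\partial_t\zeta\,dS. \tag{5.5}$$
The last term vanishes for $k=m+1$. For $k=m$, the trace inequality gives $|\omega\partial_t\zeta|_0\le C\mathcal E_{m+1}$.

### 5.3 The total energy

Set
$$I_k=1+\|(\xi,v)\|^2+\|(\partial\xi,\operatorname{curl}v)\|_{k-1,\omega}^2+\sum_{j=0}^{k-1}W_j+\sum_{1\le|\alpha|\le k}Q_\alpha .$$
Since $\partial_t\operatorname{curl}v$ is quadratic in $\nabla v$, the two squared norms have time derivatives $O(\mathcal E_k^2)$. By (5.1), (5.5) and Lemma 5,
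$$I_{m+1}'\le C(1+|\partial_ta|_\infty)\mathcal E_{m+1}^2,\qquad I_m'\le C+C|a-a_p|_\infty\mathcal E_{m+1}. \tag{5.6}$$
By (2.10), $I_m(0)\le C_0$ and $I_{m+1}(0)\le C_0\varepsilon^{-2/13}$.

**Lemma 10.** $\mathcal E_m^2\le C_0I_m$ and $\mathcal E_{m+1}^2\le CI_{m+1}$.

*Proof.* Call a quantity *controlled* if it is at most $C_0I_m^{1/2}$ when $k=m$, and at most $CI_{m+1}^{1/2}$ when $k=m+1$. First,
$$\|\nabla v\|_{L^\infty}+\|\mu S\|+\|F\|_{m-2,\mu}\le C_0+CT\le C_0,$$
because the time derivatives are bounded by $C$ in the same norms.

So the $W_j$ control $\|\mu g\|$, $\|\mu h_j\|$ for $1\le j\le k$, and $\|\mu\nabla h_j\|$ for $1\le j\le k-1$. By Corollary 9, the $Q_\alpha$ control $\|\omega\bar\partial^\alpha v\|$ and the boundary terms of $\mathcal E_k$.

For $1\le j\le k-2$, (2.7) and Lemma 6 give
$$\|\nabla h_j\|_{k-j-1,\mu}\le C_0\big(\|h_{j+2}\|_{k-j-2,\mu}+\|\mu\nabla h_j\|\big)+C\varepsilon .$$
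By downward induction on $j$, all $\|h_j\|_{k-j,\mu}$ with $j\ge1$ are controlled.

Next apply (2.7) with $l=k-1$ to $h+y_n$. Its gradient is $g+(\nabla y_n-e_n)$, and its Laplacian is $h_2-f_0+\operatorname{div}(\nabla y_n-e_n)$. The norms $\|\nabla y_n-e_n\|_{k-1,\mu}$ and $\|f_0\|_{k-2,\mu}$ are controlled. Hence so is $\|g\|_{k-1,\mu}$.

Finally,
$$\|\operatorname{div}v\|_{k-1,\omega}\le\|bh_1\|_{k-1,\mu}\le C_0\|h_1\|_{k-1,\mu}+C\varepsilon^2,$$
so (2.6) controls $\|\partial v\|_{k-1,\omega}$.

When $k=m+1$, the extra terms in Lemma 4 are at most $C(1+\|\partial\xi\|_m)$, which is controlled. ∎

### 5.4 Closing the bootstrap

By (5.6), Lemma 10, (4.1) and Gronwall's lemma,
$$\mathcal E_{m+1}\le C\varepsilon^{-1/13}\exp\big(C\log^{3/4}(1/\varepsilon)\big).$$
By Proposition 8, $\int_0^{T_1}|a-a_p|_\infty dt\le C\varepsilon^{1/12}$. The second inequality in (5.6) now gives
$$I_m(t)\le C_0+CT+C\varepsilon^{1/156}\exp\big(C\log^{3/4}(1/\varepsilon)\big).$$
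The last term tends to $0$ with $\varepsilon$. So for $T$ and $\varepsilon$ small depending on $\Lambda$, Lemma 10 gives $\mathcal E_m\le C_*$, where $C_*\ge\mathcal E_m(0)$ is independent of $\Lambda$.

Choose $\Lambda=2C_*$, and then $T$ and $\varepsilon_0$. By continuity of $\mathcal E_m$, (2.1) holds on all of $[0,T_1]$. Proposition 8 and Corollary 9 give the remaining statements of Theorem 1. ∎

## 6. Proof of Theorem 2

**Compactness.** By Theorem 1 and Lemma 5, $(\xi^\varepsilon,v^\varepsilon)$ is bounded in $L^\infty H^m\cap\mathrm{Lip}\,H^{m-1}$, and $\nabla p^\varepsilon+e_n$ is bounded in $L^\infty H^{m-1}\cap\mathrm{Lip}\,H^{m-2}$. Along a subsequence they converge in $C_tH^{m-1}_{loc}$ and $C_tH^{m-2}_{loc}$ respectively. The limit $(\xi,v,p)$ inherits the bounds, and satisfies $\operatorname{div}v=0$, $p|_\Gamma=0$ and $a_p\ge c_0/2$.

**The limit equation.** Fix $t>0$. The functions $u^\varepsilon=h^\varepsilon-p^\varepsilon$ lie in $\dot H^1_0$, with gradients bounded in $H^{m-1}$. By (3.1) and (4.3), $\Delta u^\varepsilon(t)\to0$ in $L^2_{loc}$. Every limit point is therefore a harmonic function in $\dot H_0^1$, hence zero. So $\nabla h^\varepsilon(t)\to\nabla p(t)$ in $H^{m-2}_{loc}$. Dominated convergence in $v^\varepsilon(t)=v^\varepsilon(0)-\int_0^tg^\varepsilon$ gives the momentum equation.

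**Uniqueness of the limit.** We use a variant of the distance functional of Ifrim–Pineau–Tataru–Taylor [IPTT]. Let $(v_i,p_i,\mathcal D^i)$, $i=1,2$, be two limits, in Eulerian variables. Put $\delta v=v_1-v_2$, $\mathcal D=\mathcal D^1\cap\mathcal D^2$, and
$$d(t)=\frac12\int_{\mathcal D}|\delta v|^2+\int_{\mathcal D^1\setminus\mathcal D^2}p_1+\int_{\mathcal D^2\setminus\mathcal D^1}p_2 .$$
While the surfaces are uniformly close, the Taylor condition makes $p_i$ comparable to the distance to $\partial\mathcal D^i$ on $\mathcal D^i\setminus\mathcal D$. By Lemma 5, $|(\partial_t+v_i\cdot\nabla)p_i|\le Cp_i$ there.

The derivative of the first integral in $d$ is
$$-\int_{\partial\mathcal D}(p_1-p_2)\,\delta v\cdot N\,dS+O\Big(\int_{\mathcal D}|\delta v|^2+\int_{\partial\mathcal D}|\delta v|^3\Big).$$
Since $\delta v$ is Lipschitz, integration along vertical lines bounds the cubic term by $C\int_{\mathcal D}|\delta v|^2$. By the transport formula, the derivative of the other two integrals is $\int_{\partial\mathcal D}(p_1-p_2)\,\delta v\cdot N\,dS+O(d)$.

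Thus $d'\le Cd$ and $d(0)=0$. By a continuity argument the two limits coincide on $[0,T]$, and so do their flow maps. Hence the whole family converges. ∎

## 7. Proof of Theorem 3

Here $\varepsilon$ is fixed. We use Lindblad's existence theorem [Li] in the following form.

> Consider a compressible liquid without gravity, in a smooth bounded domain diffeomorphic to a ball. Suppose the data are smooth, have $h>0$ in the interior, are compatible to all orders, and satisfy the Taylor sign condition. Then a smooth solution exists for a short time.

Passing to a freely falling frame gives the same statement with gravity.

Positivity of $h$ away from the boundary can be dropped. Modify $h$ on a compact interior set and apply the theorem. Near that set, solve with the original data by the local theory of symmetric hyperbolic systems. By finite speed of propagation, the two solutions agree on an overlap for a short time.

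**Step 1: the rest state propagates.** The function $\pi=h+x_n$ satisfies
$$D_tv=-\nabla\pi,\qquad\varepsilon^2b^2(D_t\pi-v_n)+\operatorname{div}v=0,\qquad\pi|_{\Sigma_t}=\eta .$$
Let $\chi(t,x)\ge0$ have compact support and satisfy $\partial_t\chi\le-(|v|+\sigma/\varepsilon+|\partial_t\eta|)|\nabla\chi|$. Put
$$\mathcal G=\int_{\mathcal D_t}\chi(|v|^2+\varepsilon^2b^2\pi^2)\,dx+\int\chi(t,x',\eta)\,\eta^2dx' .$$
Using $v\cdot N\,dS=\partial_t\eta\,dx'$, we get $\mathcal G'\le C_\varepsilon\mathcal G$. So a solution at rest in a ball remains at rest in a ball that shrinks at finite speed.

**Step 2: local existence.** Suppose the data are at rest outside the ball $B_\rho$. Choose a smooth bounded domain $\hat{\mathcal D}$, diffeomorphic to a ball, that agrees with $\mathcal D_0$ in $B_{3\rho}$. Keep $v^0$. Extend $h^0|_{B_{2\rho}}$ to a smooth function $\hat h$ that vanishes on $\partial\hat{\mathcal D}$ and has $-N\cdot\nabla\hat h>0$ there.

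The compatibility conditions already hold in $B_{2\rho}$. Near the rest of the boundary $v^0=0$, so the conditions of odd order hold by time-reversal symmetry. By Lemma 6, $h_{2l}$ equals $\Delta^l\hat h$ plus terms with at most $2l-1$ derivatives of the data. We can therefore meet the even conditions successively by changing $\partial_N^{2l}\hat h$ on the boundary, $l\ge1$. Borel's lemma realizes these changes in a thin collar, without altering the data in $B_{3\rho/2}$.

Lindblad's theorem now gives a smooth solution. By Step 1 it is at rest near $|x|=5\rho/4$ for a short time. Replace it by the rest state outside that sphere. This is a regular solution with the given data.

**Step 3: continuation.** Extend this solution maximally, among smooth solutions that are at rest outside a bounded set locally in time. Suppose its lifespan $T^*$ is at most $T$. Theorem 1 gives $\mathcal E_m\le C$, (2.2), $a\ge c_0/2$ and $|\partial_ta|\le C/\varepsilon$ on $[0,T^*)$.

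Given these facts, the estimates of level $m+1$ in (5.6) and Lemma 10 use no further smallness of $T$ or $\varepsilon$. Apply them successively with $m$, $m+1$, $m+2,\dots$ in place of $m$. This bounds every $\mathcal E_k$ on $[0,T^*)$, with constants depending on $\varepsilon$ and the data.

The speed in Step 1 is at most $C_\varepsilon\langle x\rangle$, so the disturbance stays in a bounded set. The solution thus extends smoothly to $t=T^*$, where it is compatible to all orders and satisfies the Taylor condition. Step 2 continues it, which is a contradiction. ∎

## 8. Examples

Take $u,\psi,\varphi\in C_c^\infty(\{x_n<0\})$ with $\operatorname{div}u=0$, and set
$$\eta^0=0,\qquad v^0=u+\varepsilon\nabla\psi,\qquad h^0=-x_n+\varphi .$$
These data are at rest near the surface, so they are compatible to all orders. Every $\mathcal N_k$ is bounded uniformly in $\varepsilon$. On the other hand,
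$$D_t^2v|_{t=0}=\varepsilon^{-1}\nabla\Delta\psi+O(1).$$
So for $\psi\ne0$ they violate the preparation hypotheses of [LL, Lu, Z1, LZ2].

**Admissible data.** By (4.4), condition (T) holds if $u,\psi,\varphi$ are smaller than a constant independent of $\varepsilon$.

It also holds, for small $\varepsilon$, for *arbitrary* $u,\psi,\varphi$ translated to a large fixed depth $L$. Indeed, $p^0+\Theta+x_n$ solves the Dirichlet wave equation in the half-space, with compactly supported data and a compactly supported source independent of $\tau$. By odd reflection and the Kirchhoff and Poisson formulas, its gradient on $\{x_n=0\}$ is $O(L^{-1/2})$, uniformly in $\tau$. The Green's function of the half-space gives $a_p(0)=1+O(L^{-1})$. Theorems 1–3 apply to all these data.

**The condition on $\hat a$ cannot be dropped.** Take $u=\varphi=0$ and $\psi=\lambda\psi_*$, with $\psi_*\ge0$ and $\psi_*\not\equiv0$. Then
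$$a(0)=1,\qquad a_p(0)=1+O(\varepsilon^2),\qquad\hat a=1-\lambda\partial_n\Theta_*+O(\varepsilon^2),$$
where $\Theta_*$ is the Dirichlet wave with data $(0,-\Delta\psi_*)$. With $\Delta_D$ the Dirichlet Laplacian,
$$\int_0^\infty e^{-\tau}\Theta_*\,d\tau=\psi_*-(1-\Delta_D)^{-1}\psi_* .$$
By Hopf's lemma, the right side has positive $x_n$-derivative on the surface. So $\partial_n\Theta_*>0$ at some point $(\tau_*,x'_*)$, and for large fixed $\lambda$ and small $\varepsilon$ we have $\hat a\le-1$ there.

Proposition 8 does not use (T). It shows that any family of regular solutions with these data, and with $\mathcal E_m$ uniformly bounded on $[0,\varepsilon\tau_*]$, violates the Taylor sign condition at time $\varepsilon\tau_*$ for small $\varepsilon$. The sign conditions on $h^0$ and $p^0$ alone therefore do not imply the conclusion of Theorem 1.
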